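\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]
\newtheorem*{repeatedlower}{Theorem~\ref{thm:lower}}
\newtheorem*{repeatedfixed}{Theorem~\ref{thm:fixed}}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ta}{\operatorname{tree}\text{-}\alpha}
\newcommand{\tc}{\operatorname{tree}\text{-}\chi}

\title{The Optimal Product Bound for Treewidth in Terms of\\
Tree-Independence and Tree-Chromatic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n):=\sum_{i=1}^n(1+\lfloor\log_2 i\rfloor)$. We show that the
treewidth, tree-independence number and tree-chromatic number of every
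nonempty graph $G$ are related by
\[
  \tw(G)+1\leq g(\ta(G))\,\tc(G),
\]
and that no value of $g$ can be lowered. In fact, for all $n,k\geq2$
there is a graph with $\ta(G)=n$, $\tc(G)=k$ and
$\tw(G)+1\geq(k-C)g(n)$, where $C$ is an absolute constant. This
sharpens both bounds of Lin~\cite{lin}, who determined the largest
possible treewidth up to a constant factor. Some loss in $k$ is
necessary: for fixed $k\geq2$ and $n\to\infty$, the largest treewidth
lies between $(k-1-o(1))n\log_2n$ and $(k-\frac1{200}+o(1))n\log_2n$.

\noindent\textbf{Key Words:} Treewidth, tree-independence number,
tree-chromatic number
\end{abstract}

\footnotetext[1]{2020 Mathematics Subject Classification: 05C15, 05C35, 05C69.}

\section{Introduction}

We consider finite simple graphs, and write $\alpha(G)$ and $\chi(G)$
for the independence number and the chromatic number of $G$. When the
graph is clear and $X$ is a set of its vertices, $\alpha(X)$ and
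$\chi(X)$ refer to the subgraph induced by $X$. Two disjoint vertex sets
are \emph{anticomplete} if no edge joins them.

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and
\emph{bags} $X_t\subseteq V(G)$, one for each node $t$, with two
properties:
\begin{enumerate}
  \item the two ends of each edge of $G$ lie together in some bag;
  \item for each $v\in V(G)$, the nodes whose bags contain $v$ form a
  nonempty subtree $T_v$ of $T$.
\end{enumerate}
Minimizing $\max_t|X_t|-1$ over all tree-decompositions gives the
\emph{treewidth} $\tw(G)$ of Halin~\cite{halin} and of Robertson and
Seymour~\cite{robertson-seymour}. Minimizing $\max_t\alpha(X_t)$ gives
the \emph{tree-independence number} $\ta(G)$ of Yolov~\cite{yolov} and
of Dallard, Milani\v{c}, and \v{S}torgel~\cite{dms}. Minimizing
$\max_t\chi(X_t)$ gives Seymour's \emph{tree-chromatic number}
$\tc(G)$~\cite{seymour}. None of these parameters increases when we
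pass to an induced subgraph.

The following question asks for an analogue of
$|V(G)|\leq\alpha(G)\chi(G)$.

\begin{question}[Dallard, Milani\v{c}, and \v{S}torgel~{\cite[Question~8.4]{dms}}]
\label{que:product}
Does $\tw(G)+1\leq\ta(G)\tc(G)$ hold for all graphs $G$?
\end{question}

The answer is no, by a construction of Koutsoutis, Krause, Liu, Redzic,
and Ueckerdt~\cite{kklru}, who also showed that the inequality becomes
true when $\ta(G)$ is squared. Lin~\cite{lin} then found the right order
of magnitude. For $n,k\geq2$, let
\[
  f(n,k):=\max\{\tw(G)+1:\ \ta(G)=n,\ \tc(G)=k\}.
\]

\begin{theorem}[Lin~{\cite[Theorem~1.3]{lin}}]\label{thm:lin-upper}
If $G$ is a nonempty graph, then
\[
  \tw(G)+1\leq\ta(G)\tc(G)\bigl(1+\lfloor\log_2\ta(G)\rfloor\bigr).
\]
\end{theorem}

\begin{theorem}[Lin~{\cite[Theorem~1.5 and its proof]{lin}}]\label{thm:lin-lower}
For all $n,k\geq2$, we have $f(n,k)\geq nk\log_2n/(9\log_23)$.
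\end{theorem}

For large $n$, Lin's graphs have treewidth about
$\lfloor k/2\rfloor n\log_3n$, which is smaller than the upper bound by
a factor of more than three. We determine exactly which function of
$\ta(G)$ should appear in Question~\ref{que:product}. With
$x_+:=\max\{x,0\}$, define
\begin{equation}\label{eq:g}
  g(n):=\sum_{i=1}^n\bigl(1+\lfloor\log_2i\rfloor\bigr)
       =\sum_{h\geq0}(n+1-2^h)_+ .
\end{equation}
Thus $g(0)=0$, the next values are $1,3,5,8,11,14,17,21$, and
$g(n)=n\log_2n-O(n)$. This is also the total number of comparisons used
by binary search to find each of $n$ keys~\cite[Section~6.2.1]{knuth}.

\begin{theorem}\label{thm:upper}
If $G$ is a nonempty graph, then $\tw(G)+1\leq g(\ta(G))\,\tc(G)$.
\end{theorem}

This is strictly stronger than Theorem~\ref{thm:lin-upper} whenever
$\ta(G)\geq2$. Our main construction matches it up to an additive
constant in the tree-chromatic number.

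\begin{theorem}\label{thm:lower}
For all $n,k\geq2$, we have $f(n,k)\geq(k-3500)\,g(n)$.
\end{theorem}

Hence $f(n,k)=(1-O(1/k))\,k\,g(n)$ uniformly in $n$, and
\[
  \lim_{k\to\infty}\frac{f(n,k)}{k}=g(n)\qquad\text{for every }n\geq2.
\]
Together with complete graphs for $n=1$, this shows that $g$ is the
pointwise smallest function for which Theorem~\ref{thm:upper} holds.
It also gives $f(n,k)\sim nk\log_2n$ whenever $n$ and $k$ both tend to
infinity.

It is natural to ask whether $kg(n)$ is also asymptotically correct
when $k$ is fixed. It is not, and we locate the leading coefficient in
an interval of length less than one.

\begin{theorem}\label{thm:fixed}
For each fixed $k\geq2$,
\[
  (k-1)\,n\log_2n-O_k(n)\leq f(n,k)\leq
  \Bigl(k-\frac1{200}\Bigr)n\log_2n+3kn.
\]
\end{theorem}

In particular, the error $O(1/k)$ above has the best possible order.
We have not optimized the constants $3500$ and $1/200$, and we do not
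determine the exact leading coefficient for fixed $k$.

\section{Proof of the upper bound}\label{sec:upper}

Like Lin's proof, which rests on a separation lemma of
Seymour~\cite{seymour}, our argument removes a bag so as to halve the
independence number. Reaching the exact function $g$ requires an
additional saving, for which we pass to a weighted problem. We begin
with an inequality for $g$.

\begin{lemma}\label{lem:arith}
Let $n\geq1$, and let $n_0,\ldots,n_r$ be nonnegative integers with sum
at most $n$, such that $n_0\leq\lfloor n/2\rfloor$ and
$n_i\leq\lfloor(n-1)/2\rfloor$ for $i\geq1$. Then
\[
  \sum_i g(n_i)\leq g(n)-2n+1+\sum_i n_i .
\]
\end{lemma}

\begin{proof}
Let $h\geq1$ and $\theta:=2^h-1$. We claim that
\[
  \sum_i(n_i-\theta)_+\leq(n-1-2\theta)_+=(n+1-2^{h+1})_+ .
\]
If exactly one term on the left is positive, then
$\theta+1\leq n_i\leq n/2$ for that term, so
$n_i-\theta\leq n-n_i-\theta\leq n-1-2\theta$. If exactly two are
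positive, use that any two of the $n_i$ sum to at most $n-1$. If at
least three are positive, the left side is at most
$n-3\theta\leq n-1-2\theta$. This proves the claim. Summing over
$h\geq1$ and using \eqref{eq:g} gives
$\sum_i(g(n_i)-n_i)\leq g(n)-n-(n-1)$.
\end{proof}

Let $H$ be a graph and $w:V(H)\to\mathbb R_{\geq0}$, and write
$w(X):=\sum_{v\in X}w(v)$. Call $X\subseteq V(H)$ \emph{$w$-feasible} if
some random independent subset of $X$ contains each $v\in X$ with
probability at least $w(v)$. This is fractional coloring with demands,
as studied for instance in~\cite{kelly-postle}. Subsets of a
$w$-feasible set are $w$-feasible, and such a set $X$ satisfies
$w(X)\leq\alpha(X)$.

Given a tree-decomposition of $H$ with a rooted tree, let $V_t$ be the
set of vertices $v$ such that $T_v$ contains only $t$ and descendants
of $t$.

\begin{lemma}\label{lem:weighted}
If $\alpha(H)\leq n$ and $H$ has a tree-decomposition in which every
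bag is $w$-feasible, then $w(V(H))\leq g(n)$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ is trivial, and $g$ is
increasing, so assume $\alpha(H)=n\geq1$. Root the tree, and let $t$ be
a deepest node with $\alpha(V_t)\geq\lceil n/2\rceil$. Put $X:=X_t$.
Let $D_1,\ldots,D_r$ be the sets $V_s$ for the children $s$ of $t$, and
let $D_0$ consist of the vertices in no bag at or below $t$. The sets
$D_0,\ldots,D_r$ partition $V(H)\setminus X$ and are pairwise
anticomplete. Also, $D_0$ is anticomplete to $V_t$. By the choice of
$t$, the numbers $n_i:=\alpha(D_i)$ therefore satisfy the hypotheses of
Lemma~\ref{lem:arith}. In particular, each is less than $n$.

If $\sum_in_i\leq n-1$, then induction and Lemma~\ref{lem:arith} give
\[
  w(V(H))\leq w(X)+\sum_ig(n_i)\leq n+(g(n)-n)=g(n).
\]

Now suppose $\sum_in_i=n$. For each $x\in X$ there is an $i$ with
$\alpha(D_i\cup\{x\})=n_i$. Otherwise every $D_i$ has an independent set
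of size $n_i$ containing no neighbor of $x$, and these sets together
with $x$ form an independent set of size $n+1$. Partition $X$ into sets
$Y_0,\ldots,Y_r$ such that $\alpha(D_i\cup\{x\})=n_i$ for all
$x\in Y_i$.

Obtain $H_i$ from $H[D_i\cup Y_i]$ by making $Y_i$ a clique. Then
$\alpha(H_i)\leq n_i$. Since $Y_i$ lies in one bag, intersecting all
bags with $D_i\cup Y_i$ gives a tree-decomposition of $H_i$. Let $w_i$
equal $w$ on $D_i$ and $w/n$ on $Y_i$. The new bags are $w_i$-feasible
in $H_i$. Indeed, take the random independent set $S$ of an old bag.
Keep $S\cap D_i$, and keep at most one vertex of $S\cap Y_i$, each with
probability $1/n$; this is possible because $|S|\leq n$. By induction,
$w(D_i)+w(Y_i)/n\leq g(n_i)$. Summing over $i$ and applying
Lemma~\ref{lem:arith}, we get
\[
  w(V(H))\leq\Bigl(1-\frac1n\Bigr)w(X)+\sum_ig(n_i)
  \leq(n-1)+(g(n)-n+1)=g(n).\qedhere
\]
\end{proof}

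\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $n:=\ta(G)$ and $k:=\tc(G)$. Take a tree-decomposition of $G$ whose
bags have independence number at most $n$, and let $H$ be the subgraph
induced by a largest bag. Then
\begin{equation}\label{eq:bag}
  \tw(G)+1\leq|V(H)|,\qquad\alpha(H)\leq n,\qquad\tc(H)\leq k.
\end{equation}
A $k$-colorable set is feasible for the constant weight $1/k$, as we
see by choosing a random color class. So Lemma~\ref{lem:weighted} gives
$|V(H)|\leq kg(n)$.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

As in~\cite{lin}, it suffices to construct a large graph with small
independence number and small tree-chromatic number. The
\emph{$1$-completion} $C(H)$ of $H$ arises by joining every two
nonadjacent vertices of $H$ by a new path of length two.

\begin{lemma}[Koutsoutis et al.~{\cite[Lemmas~5 and~6]{kklru}}]
\label{lem:completion}
If $|V(H)|\geq3$ and $E(H)\neq\emptyset$, then $\tw(C(H))+1=|V(H)|$,
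$\ta(C(H))\leq\alpha(H)$ and $\tc(C(H))=\tc(H)$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
If $n,k\geq2$, $\alpha(H)\leq n$ and $\tc(H)\leq k$, then
$f(n,k)\geq|V(H)|$.
\end{lemma}

\begin{proof}
Since $\ta(K_{n,n})=n$~\cite{dms}, the disjoint union $G_0$ of
$K_{n,n}$ and $K_k$ has $\ta(G_0)=n$, $\tc(G_0)=k$ and
$\tw(G_0)\geq n$. This suffices if $|V(H)|\leq n$. Otherwise
Lemma~\ref{lem:completion} applies, and we take the disjoint union of
$G_0$ and $C(H)$.
\end{proof}

In this section $[x,y)$ denotes the set of integers
$\{x,\ldots,y-1\}$. A \emph{strip} is such an interval with a color
assigned to each of its points. Two strips \emph{agree} at a common
point if they give it the same color. For a finite family $\mathcal F$
of strips, let $H(\mathcal F)$ be the graph on $\mathcal F$ in which two
strips are adjacent if they meet but agree nowhere. Thus any two members
of an independent set that meet must agree somewhere.

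The strips containing a point $z$ are properly colored by their colors
at $z$, and these sets of strips are the bags of a tree-decomposition
along a path. So $\tc(H(\mathcal F))\leq k$ whenever $\mathcal F$ uses
at most $k$ colors.

A strip $v$ of even length is \emph{split} if its left half has one
color $a(v)$ and its right half has a different color $b(v)$. We call
these its \emph{left} and \emph{right colors}. The use of intervals with
geometrically growing lengths that change color at the midpoint comes
from Lin~\cite{lin}, who was motivated by shift graphs~\cite{hrwy}. Lin
uses two colors and then replaces vertices by cliques, whereas we let
the pair of colors vary from strip to strip. The next lemma takes the
place of Lin's argument that independent sets form forests.

\begin{lemma}\label{lem:zigzag}
Let $F$ be a finite set of split strips, where each $v\in F$ has a left
label $\lambda(v)$ and a right label $\rho(v)$. Suppose that
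\begin{enumerate}
\item[\textup{(i)}] distinct members with the same left label, or with
the same right label, have different lengths;
\item[\textup{(ii)}] if $u,w\in F$ are longer than $v\in F$, with
$\rho(u)=\rho(v)$ and $\lambda(w)=\lambda(v)$, then $b(u)=a(w)$.
\end{enumerate}
Then $F$ has a partition into sets $F^+$ and $F^-$ as follows. At most
two members of $F^+$ have any given right label, and if there are two,
their right colors differ. The same holds for $F^-$ with left labels and
left colors.
\end{lemma}

\begin{proof}
Given $v\in F$, let $u$ be the longest member with right label
$\rho(v)$, and $w$ the longest with left label $\lambda(v)$. If $v=u$,
put $v$ in $F^+$. Otherwise, if $v=w$, put $v$ in $F^-$. In the
remaining case call $v$ \emph{inner}. Then $b(u)=a(w)$ by (ii), while
$a(v)\neq b(v)$. Put $v$ in $F^+$ if $b(v)\neq b(u)$. Otherwise
$a(v)\neq a(w)$, and we put $v$ in $F^-$.

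Suppose that two inner members $v,v'$ of $F^+$ have the same right
label, with $v'$ shorter. Let $u$ be as above, and let $w'$ be the
longest member with left label $\lambda(v')$. Two applications of (ii)
give $b(v)=a(w')=b(u)$, a contradiction. So $F^+$ has at most one inner
member with each right label, and has the required property. The
argument for $F^-$ is symmetric.
\end{proof}

We recall the statement to be proved.

\begin{repeatedlower}
For all $n,k\geq2$, we have $f(n,k)\geq(k-3500)\,g(n)$.
\end{repeatedlower}

\begin{proof}
We may assume $k>3500$. Put
\[
  p:=\lfloor(k-1)/2\rfloor,\quad U:=2p+7,\quad R:=2p-1742,\quad
  N:=(n+1)R-1,
\]
and let $M$ be the largest power of two with $M\leq p/9$.

Partition the even integers into their $p$ residue classes modulo $2p$,
and the odd integers into their $p+1$ residue classes modulo $2p+2$.
These $2p+1\leq k$ classes are our colors. An \emph{even} color has
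\emph{period} $2p$, and an \emph{odd} color has period $2p+2$. A
\emph{cell} is an interval $[z,z+U)$, and its color is the class
containing $z$.

For every $L\in\{1,2,4,\ldots\}$ and every interval
$[x,x+LU)\subseteq[0,N)$, the family $\mathcal F$ contains one strip on
this interval, said to have \emph{size} $L$. Its \emph{first} and
\emph{last cells} start at $x$ and at $x+(L-1)U$. A strip of size one is
a cell, and all its points receive the color of that cell. A strip of
size $L\geq2$ is split: its left color is the color of its last cell,
and its right color is the color of its first cell. Since $(L-1)U$ is
odd, one of these two colors is even and the other is odd.

Counting only sizes $L\leq n$, and using $g(n)\geq2n-1$, we find
\begin{align*}
  |\mathcal F|&\geq\sum_{2^h\leq n}\bigl((n+1)R-2^hU\bigr)
   \geq Rg(n)-(U-R)(2n-1)\\
  &\geq(2p-3491)g(n)\geq(k-3500)g(n).
\end{align*}
By Lemma~\ref{lem:transfer}, it remains to show that
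$\alpha(H(\mathcal F))\leq n$. Call a strip \emph{short} if its size is
at most $M$, and \emph{long} otherwise.

\begin{claim}\label{clm:pair}
Two distinct short strips that meet have at most one color in common.
\end{claim}

\begin{proof}
Suppose that short strips of sizes $L,L'\geq2$ meet and have the same
two colors. Let $e$ and $o$ be the even and the odd starting point of
the first and last cells of one strip, and define $e',o'$ likewise for
the other. Write $e'-e=2ps$ and $o'-o=(2p+2)t$. Then
\[
  (2p+2)t-2ps=(o'-e')-(o-e)=mU,
\]
where $|m|\in\{|L-L'|,L+L'-2\}$. As the strips meet,
$|o'-o|<(L+L'-1)U$. Since $U=(2p+2)+5$ and $10M<2p+2$, it follows that
$|t|<L+L'$. The displayed equation gives $2t\equiv7m\pmod{2p}$, and
$2|t|+7|m|<18M\leq2p$. Hence $2t=7m$.

If $m\neq0$, then $|m|\geq(L+L')/3$, because $L$ and $L'$ are powers of
two and are at least two. This gives $|t|>L+L'$, which is impossible.
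Thus $m=t=s=0$, and the two strips coincide.
\end{proof}

\begin{claim}\label{clm:short}
Every independent set $S$ of short strips satisfies
$2p|S|\leq(1+7/p)\,|\bigcup S|$.
\end{claim}

\begin{proof}
We may assume that $|S|\geq2$ and that the intersection graph of $S$ is
connected. Then $\bigcup S$ is an interval, and any two consecutive
points of it lie in a common member. By Claim~\ref{clm:pair}, two
members that meet have exactly one common color, and they agree
somewhere in that color. We say that they \emph{share} it. Call $v\in S$
a \emph{bridge} if it is split and shares each of its two colors with
another member.

Let $v=[x,y)$ be a bridge, and suppose that $u$ shares $a(v)$ with $v$
and $w$ shares $b(v)$ with $v$. The only color of $u$ with the parity of
$a(v)$ is $a(v)$, which $w$ does not have. The only color of $w$ with
the other parity is $b(v)$, which $u$ does not have. So $u$ and $w$ have
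no common color and are disjoint. As $u$ meets the left half of $v$ and
$w$ meets the right half, $u$ lies to the left of $w$. Hence there is an
integer $\beta$, with $x<\beta<y$, such that all members sharing $a(v)$
with $v$ lie in $(-\infty,\beta)$, and all those sharing $b(v)$ with $v$
lie in $[\beta,\infty)$. No member other than $v$ contains both
$\beta-1$ and $\beta$.

List the bridges as $v_1,\ldots,v_q$ so that their points satisfy
$\beta_1<\cdots<\beta_q$, and let $L_r$ be the size of $v_r$. Write
$\bigcup S=[\beta_0,\beta_{q+1})$, and put
$Z_r:=[\beta_r,\beta_{r+1})$ for $0\leq r\leq q$. Each non-bridge lies
within one $Z_r$, and $v_r\subseteq Z_{r-1}\cup Z_r$. In particular,
\begin{equation}\label{eq:bridges}
  \sum_{r=1}^qL_rU\leq2\,\Bigl|\bigcup S\Bigr|.
\end{equation}

Fix $r$, and give each member meeting $Z_r$ an \emph{active} color. For
a non-bridge this is the unique color that it shares with other members.
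For $v_r$ it is $b(v_r)$, and for $v_{r+1}$ it is $a(v_{r+1})$, when
these bridges exist. Two members with a common point in $Z_r$ share a
color that is active for both. Since consecutive points lie in a common
member, all these active colors are equal to a single color $\gamma_r$.
Let $P_r$ be its period.

Let $n_r$ be the number of non-bridges in $Z_r$. Assign to each of them
the one of its first and last cells that has color $\gamma_r$. These
cells are distinct. Indeed, suppose that $u\neq w$ receive the same
cell, where $u$ is at least as long as $w$. Then $u$ is split, and by
symmetry we may assume that the cell is the last cell of $u$, so that
$a(u)=\gamma_r$. Either the cell is the last cell of $w$ and $w$ is
shorter than $u$, or it is the first cell of $w$ and equals $u\cap w$.
In both cases $u\cap w$ lies in the right half of $u$. Then $u$ shares
the color $b(u)\neq\gamma_r$ with $w$, a contradiction.

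Among all cells $[z,z+U)$ of color $\gamma_r$, let $\sigma_r$ be the
least value of $z$ with $z\geq\beta_r$, and let $\tau_r$ be the largest
value of $z+U$ with $z+U\leq\beta_{r+1}$. We show that
\begin{equation}\label{eq:zone}
  \tau_r-\sigma_r\geq2pn_r.
\end{equation}
If $n_r\geq1$, the $n_r$ distinct cells give
$\tau_r-\sigma_r\geq(n_r-1)P_r+U\geq2pn_r$. Suppose $n_r=0$. Every
bridge meets another member on each side of its point $\beta$, so
$1\leq r<q$, and $v_r=[x,y)$ meets $v_{r+1}=[x',y')$. Thus
$\beta_r\leq x'<y\leq\beta_{r+1}$. Put $D:=U-P_r\in\{5,7\}$ and
$z:=x'+(L_{r+1}-1)D$. The last cell of $v_{r+1}$ has color $\gamma_r$
and starts at $z+(L_{r+1}-1)P_r$. The first cell of $v_r$ also has color
$\gamma_r$. So $z\in\gamma_r$ and $z\equiv x\pmod{P_r}$, and
$\sigma_r\leq z$. Moreover, since $14M<2p$,
\[
  z<y+(L_{r+1}-1)D=x+L_rP_r+(L_r+L_{r+1}-1)D<x+(L_r+1)P_r .
\]
Hence $z\leq x+L_rP_r$. The cell starting at $z-P_r$ therefore has
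$z-P_r+U\leq x+L_rU=y\leq\beta_{r+1}$. It follows that
$\tau_r\geq z-P_r+U>\sigma_r$, which proves \eqref{eq:zone}.

Next consider a bridge $v_r=[x,y)$. Its last cell has color
$\gamma_{r-1}$, its first cell has color $\gamma_r$, and
$x<\beta_r<y$. So $\tau_{r-1}=y-jP_{r-1}$ and $\sigma_r=x+j'P_r$ for
some positive integers $j,j'$. As $\tau_{r-1}\leq\beta_r\leq\sigma_r$,
\[
  0\leq\sigma_r-\tau_{r-1}=jP_{r-1}+j'P_r-L_rU .
\]
Both periods are less than $U$, so $j+j'\geq L_r+1$. Therefore
$\sigma_r-\tau_{r-1}\geq2p(L_r+1)-L_rU=2p-7L_r$. Adding these
inequalities to \eqref{eq:zone}, and using \eqref{eq:bridges}, we obtain
\[
  \Bigl|\bigcup S\Bigr|\geq\tau_q-\sigma_0\geq2p|S|-7\sum_{r=1}^qL_r
  \geq2p|S|-\frac{14}{U}\Bigl|\bigcup S\Bigr|.
\]
The claim follows since $U>2p$.
\end{proof}

Now let $S$ be any independent set of $H(\mathcal F)$, and put $K:=MU$.
Note that $p^2/9<K<2p(p+1)$. Partition the long members $[x,x+LU)$ of
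$S$ into nonempty \emph{groups} according to the size $L$, the value of
$\lfloor x/K\rfloor$, and the parity of $x$.

Two members of a group meet, and by parity they have the same left color
or the same right color. They cannot have both, since their starting
points would then be congruent modulo $2p(p+1)$. Hence in each group
either all left colors are equal and the right colors are distinct, or
the reverse holds. In both cases the starting points are at least $2p$
apart.

\begin{claim}\label{clm:private}
There are pairwise disjoint sets $J_\Gamma\subseteq[0,N)$, one for each
group $\Gamma$, such that $|J_\Gamma|\geq2p(|\Gamma|-3)$ and no short
member of $S$ meets any $J_\Gamma$.
\end{claim}

\begin{proof}
Take $J_\Gamma:=\emptyset$ if $|\Gamma|\leq3$. Otherwise list $\Gamma$
as $v_j=[x_j,y_j)$, $1\leq j\leq s$, from left to right, and let $\ell$
be the common length. Then $x_s-x_1<K\leq\ell/2$. Put
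$J_\Gamma:=[y_2,y_{s-1})$ if the left colors are equal, and
$J_\Gamma:=[x_2,x_{s-1})$ if the right colors are equal. The bound on
$|J_\Gamma|$ is clear. The two cases are mirror images, so assume that
$\Gamma$ has a common left color $\gamma$. We show:
\begin{itemize}
\item[$(*)$] If $w\in S$ contains a point $z\in J_\Gamma$, then $w$ has
color $\gamma$ at some point less than $z-\ell/2$.
\end{itemize}
The strip $w$ has at most one color of each parity, while the right
colors in $\Gamma$ are distinct and have the same parity. So if $w$
meets two members of $\Gamma$, then it has color $\gamma$ at a point in
the left half of one of them. This holds also when $w$ is one of the
two. Both $v_{s-1}$ and $v_s$ contain $z$, so $w$ contains a point less
than $x_s+\ell/2<y_1$. Hence $w$ contains $y_1-1$, and it meets $v_1$
and $v_2$. It therefore has color $\gamma$ at a point less than
$y_2-\ell/2\leq z-\ell/2$. This proves $(*)$.

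By $(*)$, a member of $S$ meeting $J_\Gamma$ has length greater than
$\ell/2$, and hence at least $\ell$. In particular, it is long.

Suppose that $z\in J_\Gamma\cap J_{\Gamma'}$. At least two members of
each group contain $z$. By the previous paragraph, applied to both
groups, the members of $\Gamma'$ also have length $\ell$. By $(*)$,
those containing $z$ have color $\gamma$ at a point less than
$z-\ell/2$, and such a point is in their left half. So $\Gamma'$ has
common left color $\gamma$, and its starting points have the same parity
as those of $\Gamma$. Finally, $z-\ell$ lies between two starting points
of each group, so both groups have the same value of
$\lfloor x/K\rfloor$. Thus $\Gamma=\Gamma'$.
\end{proof}

\begin{claim}\label{clm:groups}
There are at most $16N/K$ groups.
\end{claim}

\begin{proof}
Divide the groups into four classes by the parities of $x$ and of
$\log_2L$. Let $F$ contain one member of each group in one class. Label
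$[x,y)\in F$ by $\lambda=\lfloor x/K\rfloor$ and
$\rho=\lfloor y/K\rfloor$. All lengths are multiples of $K$, so
condition (i) of Lemma~\ref{lem:zigzag} holds.

Let $u,v,w$ be as in (ii), and let $v$ have length $\ell\geq2K$. Then
$u$ and $w$ have length at least $4\ell$. The right end of $u$ and the
left end of $w$ are at distance less than $K$ from the corresponding
ends of $v$. So $u\cap w$ is a nonempty interval of length less than
$\ell+2K\leq2\ell$, at the right end of $u$ and the left end of $w$. It
lies in the right half of $u$ and the left half of $w$, and independence
gives $b(u)=a(w)$.

Each of the two labels takes at most $N/K$ values, so
Lemma~\ref{lem:zigzag} gives $|F|\leq4N/K$.
\end{proof}

Let $S_0$ be the set of short members of $S$.
Claims~\ref{clm:short}--\ref{clm:groups} yield
\[
  2p|S|\leq\Bigl(1+\frac7p\Bigr)\Bigl|\bigcup S_0\Bigr|
   +\sum_\Gamma|J_\Gamma|+6p\cdot\frac{16N}{K}
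  \leq\Bigl(1+\frac{871}{p}\Bigr)N .
\]
Since $R(1+871/p)=2p(1-871^2/p^2)<2p$, we get $R|S|\leq N<(n+1)R$.
Hence $|S|\leq n$, as required.
\end{proof}

\section{Fixed tree-chromatic number}

Theorem~\ref{thm:fixed} follows from two lemmas. The first is a simpler
strip construction, which loses only one color when $n$ is large.

\begin{lemma}\label{lem:all-pairs}
For $k\geq2$ and $m\geq1$, there is a graph $H$ with $\tc(H)\leq k$,
$\alpha(H)\leq km$ and $|V(H)|=k(k-1)(g(m)-m)$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of all split strips in $[0,m)$ with length in
$\{2,4,8,\ldots\}$ and colors in $\{1,\ldots,k\}$. By \eqref{eq:g},
$H:=H(\mathcal F)$ has the stated order. Let $S$ be independent, and let
$S_I$ be the set of its members on an interval $I$. Any two members of
$S_I$ have the same left color or the same right color. So all of them
have the same left color or all have the same right color, and
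$|S_I|\leq k-1$.

If $|S_I|\geq2$, assign to $I$ its last point when the left colors are
equal, and its first point otherwise. Suppose that $I\neq J$ receive the
same point, with $|I|\geq|J|$. By symmetry, assume that it is the last
point of $I$. Then $I\cap J$ lies in the right half of $I$, where the
members of $S_I$ show at least two colors. Every member of $S_J$ must
use all these colors on $I\cap J$. So $I\cap J$ is not a single point,
and the assigned point is the last point of $J$. The members of $S_J$
then have the same left color and the same set of two colors, contrary
to $|S_J|\geq2$. Thus at most $m$ intervals have $|S_I|\geq2$.

Let $F$ contain one member of each nonempty $S_I$, so that
$|S|\leq|F|+(k-2)m$. Label each member of $F$ by its first and last
points. Condition (i) of Lemma~\ref{lem:zigzag} is clear. In (ii), the
intersection $u\cap w$ is the interval of $v$, which lies in the right
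half of $u$ and the left half of $w$. So (ii) holds too.

Take the resulting partition $F^+,F^-$. For a point $z$, consider the
members of $F^+$ with last point $z$ and the members of $F^-$ with first
point $z$. There are at most two of each kind. If both kinds occur, then
strips of different kinds meet only at $z$. So all these strips have the
same color at $z$, and there is only one of each kind. Hence
$|F|\leq2m$ and $|S|\leq km$.
\end{proof}

For the upper bound, we enlarge color classes from two different bags by
vertices that belong to both bags and have the chosen color in each.
Averaging over all positions and scales turns this into a saving. Put
\[
  \kappa:=k-\frac1{200},\qquad
  \phi(n):=\kappa\,n\log_2n+3kn,\qquad\phi(0):=0.
\]

\begin{lemma}\label{lem:saving}
If $k\geq2$, $\tc(H)\leq k$ and $\alpha(H)\leq n$, then
$|V(H)|\leq\phi(n)$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n\leq7$, Lemma~\ref{lem:weighted} gives
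$|V(H)|\leq kg(n)\leq3kn$. So assume $\alpha(H)=n\geq8$. Fix a
tree-decomposition with a rooted tree $T$ and a proper $k$-coloring of
each bag.

Give each node $t$ the \emph{mass}
$\mu(t):=\alpha(V_t)-\sum_s\alpha(V_s)$, where $s$ runs over the
children of $t$. The masses are nonnegative integers with sum $n$. Every
independent set $S$ satisfies
\begin{equation}\label{eq:mass}
  |S|\leq\mu\Bigl(\bigcup_{v\in S}V(T_v)\Bigr).
\end{equation}
To see this, we may assume that the union induces a subtree $T'$, since
we can treat its components separately. Let $t$ be the top node of $T'$,
and let $B$ be the set of nodes outside $T'$ with parent in $T'$. Then
$\mu(T')=\alpha(V_t)-\sum_{s\in B}\alpha(V_s)$. The sets $S$ and $V_s$
($s\in B$) are pairwise anticomplete subsets of $V_t$, which gives
\eqref{eq:mass}.

Replace each node by a suitable tree of nodes with the same bag, and
distribute its mass among them. This preserves \eqref{eq:mass}, and lets
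us assume that $T$ has maximum degree at most three, that $n$ of its
leaves have mass one, and that all other nodes have mass zero. A
\emph{branch} at $t$ is a component of $T-t$. By \eqref{eq:mass} and
induction, a branch of mass $m<n$ contains $T_v$ for at most $\phi(m)$
vertices $v$.

Suppose first that some node has three branches, of masses
$n_1,n_2,n_3\geq n/8$. By concavity, $\sum_in_i\log_2(n/n_i)$ is
smallest at $(n/8,n/8,3n/4)$, where it exceeds $1.06n$. The bag at this
node has at most $kn$ vertices, so
\[
  |V(H)|\leq kn+\sum_i\phi(n_i)\leq kn+\phi(n)-1.06\kappa n\leq\phi(n).
\]

Now suppose that there is no such node. Some edge of $T$ has mass at
least $n/3$ on each side. Otherwise, directing every edge to its heavier
side, we find a node all of whose branches have mass less than $n/3$,
which is impossible. Extend this edge in both directions until leaves
are reached, always entering a heaviest available branch. We obtain a
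path $t_1\cdots t_r$. Delete its edges from $T$, and let $m_i$ be the
mass of the component containing $t_i$. Our assumption gives
$m_i\leq n/8$ for all $i$. Terms with $m_i=0$ are omitted from the sums
below. Put
\[
  W:=\{v:T_v\text{ meets the path}\},\qquad
  E:=\sum_im_i\log_2(n/m_i).
\]
At most $\sum_i\phi(m_i)=\phi(n)-\kappa E$ vertices lie outside $W$, so
it suffices to prove $|W|\leq\kappa E$.

From now on, intervals are real. Let $A_i:=m_1+\cdots+m_i$ and
$Q_i:=[A_{i-1},A_i]$, with $A_0=0$. For $v\in W$, let $J_v$ be the
interval formed by the $Q_i$ with $t_i\in T_v$. Adjacent vertices of $W$
lie in a common bag on the path, so their intervals meet. By
\eqref{eq:mass}, an independent set $S\subseteq W$ has size at most the
measure of $\bigcup_{v\in S}J_v$. In particular, each $J_v$ has positive
length. For non-integer $z\in(0,n)$, the vertices with $z\in J_v$ lie in
the bag at $t_i$, where $z\in Q_i$. We refer to their colors in this bag
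as their \emph{colors at $z$}.

For $z\in(0,n)$ and $u>0$, define
\begin{align*}
  X(z,u)&:=\{v\in W:z\in J_v\subseteq(z-u,z+u)\},\\
  Y(z,u)&:=\{v\in W:[z-u,z+u]\subseteq J_v\subseteq(z-2u,z+2u)\}.
\end{align*}
Let $m(z,u)$ be the total length of the $Q_i$ contained in $(z-u,z+u)$.
Let $e(z,u):=m_i$ if $z\in Q_i\subseteq(z-2u,z+2u)$, and $e(z,u):=0$ if
there is no such $i$. We ignore the null set of pairs for which $z$ or
$z\pm u$ is an integer. Each color class of $X(z,u)$ at $z$ has size at
most $m(z,u)$, so
\[
  d(z,u):=k\,m(z,u)-|X(z,u)|\geq0.
\]
Set $d(z,u):=0$ for $z\notin(0,n)$.

\begin{claim}\label{clm:glue}
$|Y(z,u)|/k\leq d(z-u,u)+d(z+u,u)+k\,e(z,u)$.
\end{claim}

\begin{proof}
We may assume $Y(z,u)\neq\emptyset$, so $z\pm u\in(0,n)$. Choose colors
$c^-$ and $c^+$ independently and uniformly at random. Take the vertices
of $X(z-u,u)$ with color $c^-$ at $z-u$, those of $X(z+u,u)$ with color
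$c^+$ at $z+u$, and those of $Y(z,u)$ with color $c^-$ at $z-u$ and
color $c^+$ at $z+u$. These three sets are disjoint. Their union is
independent, because the first two have disjoint intervals and any other
two chosen vertices have the same color in a common bag. All their
intervals lie in $(z-2u,z+2u)$, so the union has size at most
$m(z-u,u)+m(z+u,u)+e(z,u)$. Its expected size is
\[
  \frac{|X(z-u,u)|+|X(z+u,u)|}{k}+\frac{|Y(z,u)|}{k^2},
\]
and the claim follows.
\end{proof}

Write $\langle F\rangle:=\int_0^n\int_0^\infty F(z,u)\,u^{-2}\,du\,dz$.
A vertex whose interval has length $\ell$ contributes
\[
  \int_0^\ell\frac{dz}{\max\{z,\ell-z\}}=2\ln2
  \quad\text{and}\quad
  2\int_{\ell/3}^{\ell/2}\Bigl(\frac2{\ell-z}-\frac1z\Bigr)dz
  =10\ln2-6\ln3>\frac13
\]
to $\langle|X|\rangle$ and to $\langle|Y|\rangle$, respectively. The
first calculation also gives $\langle e\rangle=4n\ln2$. Similarly,
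\[
  \langle m\rangle
  =\sum_im_i\int_0^n\frac{dz}{\max\{z-A_{i-1},A_i-z\}}
  =\sum_im_i\ln\frac{4A_i(n-A_{i-1})}{m_i^2}.
\]

To estimate the last sum, put $\delta_i:=m_i/n\leq1/8$ and
$\xi_i:=(A_{i-1}+A_i)/n-1$. Then
$4A_i(n-A_{i-1})/n^2=(1+\delta_i)^2-\xi_i^2$. Integrating $(2x-1)^2$
over each interval $[A_{i-1}/n,A_i/n]$ shows that
$\sum_i(\delta_i\xi_i^2+\delta_i^3/3)=1/3$. Using $\ln x\leq x-1$, we
get
\[
  \sum_i\delta_i\ln\frac{4A_i(n-A_{i-1})}{n^2}
  \leq\sum_i\Bigl(2\delta_i^2+\frac43\delta_i^3\Bigr)-\frac13
  \leq\frac14+\frac1{48}-\frac13=-\frac1{16}.
\]
Thus $\langle m\rangle\leq(2\ln2)E-n/16$, and consequently
\[
  \langle d\rangle+\frac{kn}{16}\leq(2\ln2)(kE-|W|).
\]
Integrating Claim~\ref{clm:glue} and using $\langle d\rangle\geq0$ now
gives
\[
  \frac{|W|}{3k}\leq2\langle d\rangle+4kn\ln2
  \leq(64\ln2)\Bigl(\langle d\rangle+\frac{kn}{16}\Bigr)
  \leq128(\ln2)^2(kE-|W|).
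\]
Since $384(\ln2)^2<185$, it follows that
$|W|\leq\bigl(k-\frac{k}{185k+1}\bigr)E\leq\kappa E$.
\end{proof}

\begin{repeatedfixed}
For each fixed $k\geq2$,
\[
  (k-1)\,n\log_2n-O_k(n)\leq f(n,k)\leq
  \Bigl(k-\frac1{200}\Bigr)n\log_2n+3kn.
\]
\end{repeatedfixed}

\begin{proof}
The upper bound follows from \eqref{eq:bag} and Lemma~\ref{lem:saving}.
For the lower bound, assume $n\geq k$ and put $m:=\lfloor n/k\rfloor$.
Lemmas~\ref{lem:transfer} and~\ref{lem:all-pairs} give
\[
  f(n,k)\geq k(k-1)(g(m)-m)=(k-1)\,n\log_2n-O_k(n).\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Statement of AI Use.}
The new proofs and the text of this paper were produced by an AI model.

\end{document}
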